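# Sampling based on timing at the entropy limit: Clocked time encoding machines on shift-invariant subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A time encoding machine represents a signal by the instants at which it crosses a test function. In practice these instants are read on a clock, and the usual reconstruction errors are proportional to the clock period. In this paper, we determine the best accuracy that such a machine can reach. If the clock ticks $N$ times and the machine fires at most $R$ times per unit of time, the output carries at most $\mathcal C=\log\sum_{j\le R}\binom Nj$ nats per unit of time. We prove that a single comparator with feedback can use essentially all of them. On shift-invariant subspaces with $g$ generators, under a weak nondegeneracy condition, the optimal worst-case error is $\exp(-(1+o(1))\,\mathcal C/g)$ as $R/\log N\to\infty$. For band-limited signals, the law holds at every firing rate above the Nyquist rate. At unit Nyquist rate, it gives the error $N^{-R+o(1)}$ for fixed $R\ge2$, and $2^{-(1+o(1))N}$ when firing is unrestricted. The decoder works with a finite delay.

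## 1. Introduction

A signal can be digitized in two ways. In the first, a sample is held while its amplitude is resolved digit by digit. Spending $N$ bits per Nyquist interval then gives an error $2^{-(1+o(1))N}$, and by the entropy estimates of Kolmogorov and Tikhomirov [11] no encoder does better.

In the second, nothing is held. A comparator watches the moving signal, and only its firing times are kept. Lazar and Tóth [13] studied such *time encoding machines* (TEM) for band-limited signals, and Gontier and Vetterli [8] extended the theory to shift-invariant subspaces. For machines without feedback, they proved that reading the times with precision $1/N$ causes an error $O(1/N)$. They left aside the effect of feedback on this error, as well as decoding in real time. The recent analysis of Naaman, Kvich and Eldar [16] also gives an error proportional to the timing precision.

The same question arises in one-bit quantization. Comparing the signal with a fixed dither gives an error $O(1/N)$ [4], and this order cannot be improved with fixed thresholds [19]. Sigma-delta modulators do much better [5, 9]. The best published bound for them is $2^{-0.102N}$, for small amplitudes [6], and their linear decoders lose a part of the exponent which depends on the amplitude [12]. Adaptive thresholds also give exponential accuracy for a static sparse vector [1].

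Does sampling with time have to be less accurate than sampling amplitudes? Bisection does not answer the question, because the signal moves between two comparisons. Predictive coding [20] removes this motion, but quantizing each prediction error separately costs a fixed amount of information per sample. With a single comparator, that cost is a fixed fraction of the whole budget.

The purpose of this paper is to show that, asymptotically, nothing has to be lost. For every clock rate $N$ and firing rate $R$ in the ranges stated in the abstract, a crossing TEM with feedback attains the error exponent of the best conceivable encoder with the same output constraints (Theorems 2 and 3). The guarantee is deterministic, and uniform over all signals and all times after a start-up period.

The main tool is a theorem on tracking a linear system with one comparator (Theorem 1). It is related to the data-rate theorems of control theory [18], in which the encoder observes real values and can process them, and to filtering from the sign of the innovation [17]. Comparing with a quantile of the current uncertainty goes back to Horstein [10]. Our proof builds on Liu, Paes Leme and Schneider [14], who make the volume of a parallel body $K+\rho B$ decrease by a constant factor, at a scale $\rho$ chosen at each step; see also [2] for another potential for such search problems. Here we integrate all scales against a small power of $\rho$. This recovers the exact value of each comparison, even when the uncertainty keeps expanding.

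Our decoders are nonlinear, so the optimal exponent for linear decoding of sigma-delta streams is not settled here. The machines of Theorem 2 are not claimed to be computationally efficient.

The paper is organized as follows. Section 2 defines clocked TEMs. Section 3 describes the signal spaces and proves the lower bounds. Section 4 contains the tracking theorem, and Section 5 derives the optimal accuracy on shift-invariant subspaces. Section 6 treats band-limited signals, Section 7 noise, and Section 8 open questions.

Logarithms are natural, and $|\cdot|$ is the Euclidean norm. The letters $C,c$ denote positive constants that may change from line to line and never depend on $N$ or $R$.

## 2. Clocked Time Encoding Machine

### 2.1. Crossing TEM with a clock

Let $\mathcal F$ be a bounded class of continuous real functions, and let $1\le R\le N$ be integers.

**Definition 1.** A *clocked crossing TEM* with clock rate $N$ produces, at each tick $n/N$ with $n\ge0$, the bit
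$$b_n=1\ \text{ if } f(n/N)\le\theta_n,\qquad b_n=0\ \text{ otherwise}.$$
The threshold $\theta_n\in[-\infty,\infty]$ is a function of $b_0,\dots,b_{n-1}$. The machine *fires* when $b_n=1$. It has *firing rate* $R$ if, for every $f\in\mathcal F$, it fires at most $R$ times in each interval $[k,k+1)$, $k\in\mathbb N$. It is *without feedback* if the thresholds do not depend on the bits.

Between two spikes, the thresholds are the values of a test function determined by the earlier firing times. This is therefore the clocked version of the crossing TEM with feedback of [8]. Section 7 returns to continuous time.

We say that the comparator has *noise* $\eta$ if $f(n/N)$ is replaced by $f(n/N)+\xi_n$, for arbitrary $|\xi_n|\le\eta$. Unless stated otherwise, there is no noise.

### 2.2. Decoding and capacity

**Definition 2.** A *decoder with delay* $\tau$ outputs a function $\tilde f$ whose value at $t$ depends only on the bits up to time $t+\tau$. Its *error* is $\sup_{f\in\mathcal F}\sup_{t\ge\tau}|f(t)-\tilde f(t)|$. We write $E(\mathcal F;N,R)$ for the infimum of the error over all machines with rates $N,R$ and all decoders with finite delay.

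In one unit of time, a machine can produce at most $e^{\mathcal C}$ different words, where
$$\mathcal C=\mathcal C(N,R)=\log\sum_{j\le R}\binom Nj .$$
With $H(p)=-p\log p-(1-p)\log(1-p)$, we have the standard bounds
$$\mathcal C\le R\log(N+1),\qquad \mathcal C\le NH(p)\quad\text{for } p=\min(R/N,\,1/2).\tag{1}$$

## 3. Shift-Invariant Subspaces and Entropy

### 3.1. Admissible generators

For $\lambda:\mathbb R\to\mathbb R^g$, we consider the class
$$\mathcal B(\lambda)=\Big\{f=\sum_{k\in\mathbb Z}c_k\cdot\lambda(\cdot-k),\quad c_k\in\mathbb R^g,\ |c_k|\le1\Big\}$$
and the Zak transform $Z(t,\omega)=\sum_k\lambda(t+k)e^{-ik\omega}$.

**Definition 3.** The generator $\lambda$ is *admissible* if:

- it is continuous, and $|\lambda(t)|\le Ce^{-|t|^\alpha}$ for some $0<\alpha\le1$;
- for every $\omega\in\mathbb R$ and every $v\in\mathbb C^g\setminus\{0\}$, we have $v\cdot Z(t,\omega)\ne0$ for almost every $t\in[0,1]$.

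The second condition holds when the shifts of $\lambda$ form a Riesz basis and $Z(\cdot,\omega)$ is analytic on $(0,1)$. Continuous B-splines and Gaussians are therefore admissible. Some condition of this kind is needed: if $\lambda$ is supported in $[0,1/2]$, half of the ticks see nothing.

We first show that any fixed proportion of the ticks determines the signal, locally and stably.

**Lemma 3.1.** *Let $\lambda$ be admissible and $0<\delta\le1$. There are $C,\gamma,N_0>0$ with the following property. If $N\ge N_0$, if $\mathcal J\subset\{0,\dots,N-1\}$ has at least $\delta N$ elements, and if $f=\sum c_k\cdot\lambda(\cdot-k)$ with $|c_k|\le2$, then for all $L\ge1$,*
$$|c_0|+\sup_{[0,1]}|f|\le C\Big(\max_{|k|\le L,\ j\in\mathcal J}|f(k+j/N)|+e^{-\gamma L^\alpha}\Big).$$

*Proof.* On the compact set of pairs $(\omega,v)$ with $0\le\omega\le2\pi$ and $|v|=1$, consider the measure of $\{t\in[0,1]:|v\cdot Z(t,\omega)|\le\eta\}$. It is upper semicontinuous, and it decreases to $0$ with $\eta$. By Dini's theorem, it is at most $\delta/2$ everywhere for some $\eta>0$.

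Since $Z$ is uniformly continuous, for large $N$ at most $\delta N/2$ indices $j$ satisfy $|v\cdot Z(j/N,\omega)|\le\eta/2$. Hence $N^{-1}\sum_{j\in\mathcal J}|v\cdot Z(j/N,\omega)|^2\ge\delta\eta^2/8=:a^2$. By Parseval's identity, the operator
$$G:(c_k)\mapsto\big(N^{-1/2}f(k+j/N)\big)_{k\in\mathbb Z,\,j\in\mathcal J}$$
satisfies $\|Gc\|_2\ge a\|c\|_2$.

Let $w_k=e^{-2\gamma|k|^\alpha}$. Since $|1-w_k/w_i|\le e^{2\gamma|k-i|^\alpha}-1$, Young's inequality gives
$$\|G(wc)-wGc\|_2\le\|wc\|_2\sum_i\big(e^{2\gamma|i|^\alpha}-1\big)\sup_{t\in[0,1]}|\lambda(i+t)|\le\frac a2\|wc\|_2$$
for $\gamma$ small. Thus $\|wc\|_2\le(2/a)\|wGc\|_2$. Splitting this last norm at $|k|=L$ bounds it by the right-hand side of the lemma. The left-hand side is at most $C\|wc\|_2$ by the Cauchy–Schwarz inequality. ∎

### 3.2. Lower bounds

The next lemma is the classical counting argument; see [11] for (a) and [19] for (b).

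**Lemma 3.2.** *Let $\lambda$ be admissible, and consider decoders with finite delay on $\mathcal B(\lambda)$.*

*(a) If the output of an encoder on $[0,T)$ takes at most $e^{\mathcal CT}$ values for each integer $T$, the error is at least $c\,e^{-\mathcal C/g}$.*

*(b) For a clocked crossing TEM without feedback, the error is at least $c/N$.*

*Proof.* Suppose that the error is less than $E$. Take the signals with $c_k=0$ outside $1\le k\le T$, and group them into cells according to their output up to time $T+\tau$. Two signals of a cell differ by at most $2E$ on $[\tau,T]$.

Apply Lemma 3.1 with $\delta=1$, a fixed clock rate, and $L$ so large that $e^{-\gamma L^\alpha}\le E$. The coefficients of the two signals then differ by at most $3CE$, except for a number of indices bounded independently of $T$. Each cell therefore occupies at most a fraction $(3CE)^{gT-O(1)}$ of the volume of the coefficient set.

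In case (a) there are at most $e^{\mathcal CT+O(1)}$ cells. In case (b) they are cut out by $NT+O(1)$ fixed half-spaces of $\mathbb R^{gT}$, so there are at most $(C'N)^{gT}$ of them. Letting $T\to\infty$ gives both bounds. ∎

## 4. Tracking with One Comparator

This section is finite dimensional. The uncertainty about an unknown point is a convex set, which is cut by each comparison and stretched by the dynamics. We need a measure of size that accounts exactly for both effects.

### 4.1. A potential for convex sets

Let $B$ be the unit ball of $\mathbb R^d$ and $0<\kappa\le1/2$. For a nonempty compact convex set $K$, we define
$$\Psi(K)=\kappa^2\int_0^\infty\log\frac{\operatorname{vol}(K+\rho B)}{\operatorname{vol}(\rho B)}\ \rho^{\kappa-1}\,d\rho .$$
This quantity is monotone under inclusion and invariant under isometries, and $\Psi(sK)=s^\kappa\Psi(K)$ for $s>0$.

**Lemma 4.1.**

*(a) We have $\Psi(K)\ge(\operatorname{diam}K/2)^\kappa$, $\ \Psi(B)\le2d$, and $\Psi(K+B)\le\Psi(K)+2d$.*

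*(b) If $M$ is a linear map of $\mathbb R^d$ with $\|M\|\le s$, then $\Psi(MK)\le s^\kappa\Psi(K)$.*

*(c) Let $D$ stretch one direction by a factor $e^r\in[1,2]$ and fix its orthogonal complement. If the width of $K$ in this direction is at most $w$, then*
$$\Psi(DK)\le\Psi(K)+\frac{\kappa}{1-\kappa}(dw)^\kappa\,r .$$

*Proof.* We have $\kappa^2\int_0^\infty\log(1+1/\rho)\rho^{\kappa-1}d\rho=\pi\kappa/\sin\pi\kappa\in[1,2]$, so $\Psi(B)\le2d$. If $K$ contains a segment of length $l$, then $\operatorname{vol}(K+\rho B)\ge(1+l/2\rho)\operatorname{vol}(\rho B)$, which gives the lower bound. If $0\in K$, then $K+B+\rho B\subset(1+1/\rho)(K+\rho B)$, which gives the last claim of (a).

Write $x=(x_1,x')$, and let $D_t$ multiply $x_1$ by $t\ge0$. The projection $\Pi$ of $D_tK+\rho B$ onto the last $d-1$ coordinates does not depend on $t$. The chord above $y\in\Pi$ has length
$$l_t(y)=\max\Big(t|x_1-z_1|+\sqrt{\rho^2-|x'-y|^2}+\sqrt{\rho^2-|z'-y|^2}\Big),$$
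where $x,z$ range over the points of $K$ for which the roots are defined. This length is nondecreasing in $t$. Together with the singular value decomposition and the homogeneity of $\Psi$, this proves (b).

For $t\ge1$, the same formula gives $l_t\le t\,l_1$ and $l_t\le l_1+(t-1)w$. The function $l_1$ is concave and its maximum is at least $2\rho$, so $\operatorname{vol}(K+\rho B)\ge2\rho\operatorname{vol}_{d-1}(\Pi)/d$. Taking $t=e^r$ and using $e^r-1\le2r$, we get
$$\log\frac{\operatorname{vol}(DK+\rho B)}{\operatorname{vol}(K+\rho B)}\le r\min\Big(1,\frac{dw}\rho\Big).$$
Integration in $\rho$ gives (c). ∎

Thus a stretching costs only at the scales below $dw$. We now show that one comparison gains at all scales well below $w$, whatever its outcome.

**Lemma 4.2.** *Let $K$ have width $w>0$ in the direction of the unit vector $a$. Let $\rho_0>0$, and let $q_0,q_1>0$ with $q_0+q_1=1$. There is $\theta$ such that the sets $K^1=K\cap\{a\cdot x\le\theta\}$ and $K^0=K\cap\{a\cdot x\ge\theta\}$ satisfy, when nonempty,*
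$$\Psi(K^b)\le\Psi(K)+\kappa\rho_0^\kappa\log\big(q_b+d\rho_0/w\big).$$

*Proof.* Let $\rho$ be random, with density $\kappa\rho_0^{-\kappa}\rho^{\kappa-1}$ on $(0,\rho_0)$. Let $F_\rho(\theta)$ be the fraction of the volume of $K+\rho B$ in $\{a\cdot x\le\theta\}$. By continuity, we can choose $\theta$ with $\mathbb E F_\rho(\theta)=q_1$.

A section of $K+\rho B$ orthogonal to $a$ is the base of two cones inside this body, of total height at least $w$. A slab of thickness $\rho_0$ therefore contains at most a fraction $d\rho_0/w$ of the volume. Since $K^1+\rho B\subset(K+\rho B)\cap\{a\cdot x\le\theta+\rho\}$, Jensen's inequality gives
$$\mathbb E\log\frac{\operatorname{vol}(K^1+\rho B)}{\operatorname{vol}(K+\rho B)}\le\log\big(q_1+d\rho_0/w\big).$$
The scales $\rho<\rho_0$ have total weight $\kappa\rho_0^\kappa$ in $\Psi$, and the other scales cannot increase it. The case of $K^0$ is symmetric. ∎

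### 4.2. The tracking theorem

A block of $\nu$ bits with $m$ ones carries $\log\binom\nu m$ nats. The next theorem says that a comparator can follow any system that expands more slowly than this, in the directions it observes.

**Theorem 1.** *Let $1\le m<\nu$ be integers, let $0<\delta,\beta<1$ and $S\ge1$, and put*
$$r=\frac{1-\delta}{\nu}\log\binom\nu m,\qquad X\ge\max(d,\nu,1/\beta).$$
*Let $a_n\in\mathbb R^d$ and $A_n\in\mathbb R^{d\times d}$ be known, with $|a_n|\le1$ and*
$$|A_nx|^2\le(1-\beta)^2\big(|x|^2+(e^{2r}-1)(a_n\cdot x)^2\big)\quad\text{for all }x.\tag{2}$$
*An unknown sequence satisfies $|x_0|\le S$ and $x_{n+1}=A_nx_n+v_n$ with $|v_n|\le1$. We observe $b_n=1$ if $a_n\cdot x_n+\xi_n\le\theta_n$, and $b_n=0$ otherwise, where $|\xi_n|\le1$. Then the thresholds $\theta_n$ can be chosen as functions of the previous bits so that, with $C=C(m,\delta)$:*

*(i) for $n\ge2\beta^{-1}\log S$, the bits $b_0,\dots,b_{n-1}$ determine $x_n$ within $\exp(C\log^2X)$;*

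*(ii) any $j$ consecutive bits contain at most $mj/\nu+C\log X$ ones.*

*Proof.* **Reduction.** Dividing $x_n$ by $\max(1,Se^{-\beta n/2})$ reduces the problem to $S=1$, with $\beta/2$ in place of $\beta$. We make this change and keep the same notation.

Embed $\mathbb R^d$ in $\mathbb R^{d+1}$. Let $a_n'$ be a unit vector whose projection is $a_n$, and let $D_n$ stretch the direction $a_n'$ by $e^r\le2$. By (2), we have $A_n=M_nD_n$ on $\mathbb R^d$ for some linear map $M_n$ of $\mathbb R^{d+1}$ with $\|M_n\|\le1-\beta$. The points $z_n=(x_n+\xi_na_n')/4$ satisfy
$$z_0\in B,\qquad z_{n+1}\in M_nD_nz_n+B,$$
and $b_n$ is an exact comparison of $a_n'\cdot z_n$ with a threshold. It suffices to track $z_n$. We now write $d$ for $d+1$ and $X$ for $2X$.

**The machine.** Put
$$\bar r=\frac1\nu\log\binom\nu m,\qquad\Gamma=(8X/\delta)^{4m},\qquad\kappa=\frac{\delta}{16\log\Gamma}.$$
Then $\log2\le\nu\bar r\le m\log X$, and
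$$d\nu/\Gamma\le\delta\bar r/2,\qquad \Gamma^{3\kappa}/(1-\kappa)\le1+\delta/2,\qquad\log\Gamma\ge4\nu\bar r.\tag{3}$$

We maintain a convex set containing $z_n$, given by $K_0=B$ and $K_{n+1}=M_nD_nK_n^{b_n}+B$. The width $w_n$ of $K_n$ in the direction $a_n'$ is at least $2$. The *level* of step $n$ is the integer $\ell_n\ge0$ with $\Gamma^{\ell_n}\le w_n<\Gamma^{\ell_n+1}$.

For each level separately, we group the steps of that level into successive blocks of $\nu$ steps. Each block will contain exactly $m$ ones, as in enumerative coding [3]. At step $n$, let $q_1$ be the number of ones still to be placed in the current block of level $\ell_n$, divided by the number of places left. Let $q_0=1-q_1$.

If $q_1\in\{0,1\}$, we force the outcome with an infinite threshold, and $K_n^{b_n}=K_n$. Otherwise $q_0,q_1\ge1/\nu$, and we use the threshold of Lemma 4.2 with $\rho_0=\Gamma^{\ell_n-1}$.

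Let $u_n=\bar r+\log q_{b_n}$. The product of the $q_{b_n}$ over a complete block is $1/\binom\nu m$, so the $u_n$ sum to zero over it. Since $u_n\le\bar r$, their sum over any run of successive steps of one level is at most $2\nu\bar r$.

**One step.** Let $h_\ell=\kappa\Gamma^{\kappa(\ell-1)}$. By Lemma 4.2 and (3), the comparison changes $\Psi$ by at most $h_{\ell_n}(\log q_{b_n}+\delta\bar r/2)$. By Lemma 4.1(c) and (3), the stretching adds at most
$$h_{\ell_n}\frac{\Gamma^{3\kappa}}{1-\kappa}\,r\le h_{\ell_n}(1-\delta/2)\,\bar r .$$
With $\mu=(1-\beta)^\kappa$, Lemma 4.1(a) and (b) then give
$$\Psi(K_{n+1})\le\mu\big(\Psi(K_n)+h_{\ell_n}u_n\big)+2d .$$
Since $1-\mu\ge\beta\kappa/2$, it follows that
$$\Psi(K_n)\le\frac{4d}{\beta\kappa}+\sum_{i<n}\mu^{n-i}h_{\ell_i}u_i .\tag{4}$$

**The levels are bounded.** Let $\ell^*$ be the least integer with $\Gamma^{\kappa\ell^*}=e^{\delta\ell^*/16}\ge8d/(\beta\kappa)$, so that $\ell^*\le C\log X$. Suppose that $\ell_i\le\ell^*$ for all $i<n$.

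The weights $\mu^{n-i}$ increase with $i$ and are at most $1$. By Abel summation, the steps of level $\ell$ contribute at most $2\nu\bar r\,h_\ell$ to (4). Moreover,
$$\sum_{\ell\le\ell^*}h_\ell\le\frac{\kappa\,\Gamma^{\kappa\ell^*}}{\Gamma^\kappa-1}\le\frac{\Gamma^{\kappa\ell^*}}{\log\Gamma}.$$
By (3), each of the two terms of (4) is thus at most $\Gamma^{\kappa\ell^*}/2$. Lemma 4.1(a) gives $\operatorname{diam}K_n\le2\Gamma^{\ell^*}$, hence $\ell_n\le\ell^*$.

By induction, $\operatorname{diam}K_n\le2\Gamma^{\ell^*}\le\exp(C\log^2X)$ for all $n$, which proves (i). Among $j$ consecutive steps, the $j_\ell$ steps of level $\ell$ contain at most $m(j_\ell/\nu+2)$ ones. Summing over $0\le\ell\le\ell^*$ proves (ii). ∎

## 5. Time Encoding Machine on Shift-Invariant Subspaces

### 5.1. General analysis

Let $\lambda$ be admissible, and put $L=\lceil N^{2/\alpha}\rceil$, $d=g(2L+1)$ and $\beta=1/(Nd)$. During $[k,k+1)$, the signal is described by the vector $y_k=(c_{k-L},\dots,c_{k+L})\in\mathbb R^d$. Indeed, with $\lambda_j=(\lambda(j/N+L),\dots,\lambda(j/N-L))$, we have for large $N$
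$$|f(k+j/N)-\lambda_j\cdot y_k|\le e^{-N},\qquad0\le j<N.\tag{5}$$
Also $y_{k+1}=Uy_k+Vc_{k+L+1}$. Here $U$ drops the first block and appends a zero block, and $V$ inserts a vector of $\mathbb R^g$ as the last block.

We look for norms in which this system satisfies (2). They come from a periodic Kalman filter, whose measurement noise is adjusted so that no tick brings more than $r$ nats.

**Lemma 5.1.** *Let $0<r\le\log2$ and $0<\epsilon\le1$. There are positive definite matrices $Q_0,\dots,Q_N$ such that, with $s_j^2=\lambda_j^TQ_j^{-1}\lambda_j+\epsilon^2$,*
$$Q_{j+1}=(1-\beta)^2\big(Q_j+(e^{2r}-1)s_j^{-2}\lambda_j\lambda_j^T\big),\qquad Q_0^{-1}=UQ_N^{-1}U^T+VV^T.\tag{6}$$
*Their diagonal entries are at most $CN\epsilon^{-2}$, and*
$$r\sum_{j<N}\big(1-\epsilon^2/s_j^2\big)\le g\log(1/\epsilon)+C\log N.\tag{7}$$

*Proof.* Running through (6) once defines a map $F$ from $Q_0$ to a new $Q_0$. Its last operation takes the Schur complement of the first block of $Q_N$, then appends an identity block. Every operation is continuous and preserves the order of positive definite matrices.

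Let $Q^*$ be block diagonal, with blocks $(1-\beta)^{2Ni}I_g$ for $i=2L,\dots,1,0$. It is a fixed point of $F$ when the rank-one terms are omitted. Hence $F(Q^*)\succeq Q^*$, and the iterates of $Q^*$ increase.

Follow the diagonal entry attached to one coordinate of one coefficient. It starts at a value at most $1$, and Schur complements do not increase it. Each tick adds at most $3\epsilon^{-2}|\lambda(t)|^2$, where $t$ runs through distinct points of $\mathbb Z/N$. The entry therefore stays below $CN\epsilon^{-2}$. The iterates thus converge to a positive definite fixed point.

By the convexity of the exponential,
$$\frac{\det Q_{j+1}}{(1-\beta)^{2d}\det Q_j}=1+(e^{2r}-1)\big(1-\epsilon^2/s_j^2\big)\ge\exp\big(2r(1-\epsilon^2/s_j^2)\big).$$
On the other hand, $\det Q_N/\det Q_0$ is the determinant of the first $g\times g$ block of $Q_N$. It is at most $(CN\epsilon^{-2})^g$ by Hadamard's inequality. Multiplying over $j$ and using $(1-\beta)^{2dN}\ge e^{-4}$ gives (7). ∎

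When $\epsilon$ is slightly larger than $e^{-rN/g}$, inequality (7) forces $s_j$ to be of order $\epsilon$ at a fixed proportion of the ticks. By Lemma 3.1, this is enough.

**Lemma 5.2.** *Let $0<\delta<1/10$ and $0<p\le1/2$. Suppose that $N$ and $pN/\log N$ are large enough in terms of $\lambda$ and $\delta$, and that*
$$\exp\big(-(1-7\delta)NH(p)/g\big)\le\epsilon\le1.$$
*There is a clocked crossing TEM on $\mathcal B(\lambda)$ with the following properties, even if its comparator has noise $\epsilon/2$:*

- *it fires at most $(1-\delta)pj+C\log N$ times in any $j$ consecutive ticks;*
- *it has a decoder with delay $N^C$, whose error on the signal and on its coefficients is at most $\epsilon\exp(C\log^2N)$.*

*Proof.* For $\nu\ge2m$, we have $\binom\nu m\ge e^{\nu H(m/\nu)}/\sqrt{8m}$ and $\nu H(m/\nu)\ge m\log2$. We can therefore fix $m\ge1/\delta$ such that $\log\binom\nu m\ge(1-\delta)\nu H(m/\nu)$ for all $\nu\ge2m$.

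Take $\nu=\lceil m/((1-\delta)p)\rceil\le N$. Then $(1-2\delta)p\le m/\nu\le(1-\delta)p$. By the concavity of $H$, the number $r$ of Theorem 1 satisfies $r\ge(1-4\delta)H(p)$. Let $Q_j$ be given by Lemma 5.1.

For $n=kN+j$ with $0\le j<N$, put
$$x_n=Q_j^{1/2}y_k,\qquad a_n=Q_j^{-1/2}\lambda_j/s_j ,$$
so that $|a_n|\le1$. By (6), the matrix $Q_{j+1}^{1/2}Q_j^{-1/2}$ satisfies (2) with equality. For $j<N-1$, it maps $x_n$ to $x_{n+1}$. For $j=N-1$, we must also apply $Q_0^{1/2}UQ_N^{-1/2}$ and add $Q_0^{1/2}Vc_{k+L+1}$. The second identity in (6) shows that $Q_0^{1/2}UQ_N^{-1/2}$ and $Q_0^{1/2}V$ have norm at most $1$.

Since $\epsilon\ge2^{-N}$ and $s_j\ge\epsilon$, (5) shows that the input of the comparator is $s_j(a_n\cdot x_n+\xi_n)$ with $|\xi_n|\le1$. Finally, $|x_0|\le e^{CN}$. Theorem 1 therefore applies with $X=Nd$, and its part (ii) gives the bound on the spikes.

We have $g\log(1/\epsilon)\le(1-3\delta)rN$, and $rN/\log N$ is large. So (7) gives $\sum_j\epsilon^2/s_j^2\ge2\delta N$. As each term is at most $1$, the set
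$$\mathcal J=\{j:\ s_j\le\epsilon/\sqrt\delta\}$$
has at least $\delta N$ elements. By Theorem 1(i), after a start-up time $N^C$, the bits determine $f(k+j/N)$ for every $j\in\mathcal J$ within $\epsilon'=\epsilon\exp(C\log^2N)$.

To decode on $[k,k+1)$, choose any element of $\mathcal B(\lambda)$ which fits these estimates within $\epsilon'$ during the periods $k-L,\dots,k+L$. The true signal is one such element. By Lemma 3.1, the error on $[k,k+1)$ and on $c_k$ is at most $C(\epsilon'+e^{-\gamma N^2})$. ∎

### 5.2. Optimal accuracy of TEMs

**Theorem 2.** *Let $\lambda$ be an admissible generator with $g$ components. If $N\to\infty$ and $R/\log N\to\infty$, then*
$$E(\mathcal B(\lambda);N,R)=\exp\Big(-(1+o(1))\,\frac{\mathcal C(N,R)}{g}\Big).$$
*For each $\delta>0$, an error at most $\exp(-(1-\delta)\mathcal C/g)$ is eventually attained with a delay polynomial in $N$.*

*Proof.* The lower bound on the error is Lemma 3.2(a). For the upper bound, apply Lemma 5.2 with $p=\min(R/N,1/2)$ and the smallest permitted $\epsilon$. The machine fires at most $(1-\delta)pN+C\log N\le R$ times per unit of time.

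For every fixed $K$, we eventually have $pN\ge K\log N$, and hence $NH(p)\ge K\log N\cdot\log(N/(K\log N))$. Thus $\log^2N=o(NH(p))$, and the error is at most $\exp(-(1-7\delta-o(1))NH(p)/g)$. We conclude with (1), since $\delta$ is arbitrary. ∎

For one generator and unrestricted firing, the optimal error is $2^{-(1+o(1))N}$, so each tick is worth one binary digit of the signal. By Lemma 3.2(b), the order $1/N$ found in [8] cannot be improved without feedback. The whole gap between these two accuracies is due to the choice of test functions.

### 5.3. Integrate-and-Fire TEM

Consider a leaky integrator, with impulse response $e_a(t)=e^{-at}\mathbf 1_{t\ge0}$ for some $a>0$, which has been running since $-\infty$. A clocked comparator with feedback observes its potential, and each spike subtracts a known amount from it. The effect of these resets can be computed from the previous bits. The device is thus a clocked crossing TEM for $f*e_a\in\mathcal B(\lambda*e_a)$.

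The generator $\lambda*e_a$ is admissible whenever $\lambda$ is. Its decay is clear, with a smaller $\alpha$. If $F(t)=v\cdot Z_{\lambda*e_a}(t,\omega)$, then $F$ is $C^1$ and $F'+aF=v\cdot Z_\lambda$. Every non-isolated zero of $F$ is therefore a zero of $v\cdot Z_\lambda$.

Lemma 5.2 recovers the coefficients, hence $f$, and Lemma 3.2(a) applies to any encoder. So Theorem 2 also holds for these integrate-and-fire machines.

## 6. Band-limited case

Let $\Sigma=-\Sigma$ be a finite union of compact intervals of positive length, with total length $2\pi W$. Let $\mathcal B_\Sigma$ be the class of real functions bounded by $1$ whose spectrum lies in $\Sigma$. The number $W$ is the Landau rate, which is the Nyquist rate when $\Sigma$ is an interval.

### 6.1. Reduction to shift-invariant subspaces

**Lemma 6.1.** *For every $\delta>0$, there are an integer $P$ and admissible generators $\lambda^\pm$ with $g^\pm$ components, such that $g^-\ge(1-\delta)WP$, $\ g^+\le(1+\delta)WP$, and*
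$$\mathcal B(\lambda^-)\subset\{f(P\,\cdot):f\in\mathcal B_\Sigma\}\subset\mathcal B(\lambda^+).$$

*Proof.* For large $P$, place each component of $\Sigma$ in the interior of an interval $I$ of length $2\pi g_I/P$, with $g_I$ an integer. We choose these intervals disjoint, forming a symmetric family, and with $\sum g_I\le(1+\delta)WP$.

Choose a Gevrey function $\hat\psi_I$ which is positive on $I$, equal to $1$ near $\Sigma\cap I$, and supported in a small neighborhood of $I$. We can arrange that $\psi_{-I}=\overline{\psi_I}$ and $|\psi_I(t)|\le Ce^{-\sqrt{|t|}}$.

Let $t_I=P/g_I$. Every $f\in\mathcal B_\Sigma$ is the sum of the uniformly bounded functions $f_I=f*\psi_I$. The sampling theorem gives $f_I=t_I\sum_nf_I(nt_I)\psi_I(\cdot-nt_I)$. As components of $\lambda^+$, we take the functions $\psi_I(Pt-nt_I)$ for $0\le n<g_I$, multiplied by a large constant. Conjugate pairs are replaced by their real and imaginary parts.

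By Poisson summation, $v\cdot Z(t,\omega)$ is the finite exponential sum
$$\sum_I\ \sum_{\xi\in(\omega+2\pi\mathbb Z)/P}\hat\psi_I(\xi)\,v_I(e^{-i\xi t_I})\,e^{i\xi Pt}.$$
Here the $v_I$ are polynomials of degree less than $g_I$, not all zero if $v\ne0$. Each $I$ contains $g_I$ consecutive values of $\xi$, at which the numbers $e^{-i\xi t_I}$ are distinct. So the sum is a nonzero analytic function of $t$, and $\lambda^+$ is admissible.

For $\lambda^-$, we use intervals $I$ slightly inside the components of $\Sigma$, functions $\hat\psi_I$ positive on $I$ and supported in $\Sigma$, and a small constant. ∎

### 6.2. A ramp machine for low firing rates

When $\Sigma=[-\pi W,\pi W]$, the firing rates $W<R\le\log^2N$ can be handled by a simpler predictive machine. We divide time into slots of length $1/R$, and use the slot as the unit of time. Signals then have spectrum in $[-\pi\sigma,\pi\sigma]$, where $\sigma=W/R\le\sigma_0<1$ and $\sigma_0$ depends only on $W$.

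Fix $\delta>0$ with $(1+2\delta)\sigma_0<1$, and put $\sigma'=(1+2\delta)\sigma$ and $n=\lceil\log^8N\rceil$. We write $\lesssim$ for an inequality that holds for large $N$ up to a fixed power of $\log N$. The first step below is Szegő's classical construction of a prediction filter.

**Lemma 6.2.** *Let $N^{-1/\sigma}\le\epsilon\le1$, and let $u$ be bounded by $2$, with spectrum in $[-\pi\sigma,\pi\sigma]$. Suppose that $|u(t_i)|\le2\epsilon$ at points $t_i\in[i+\frac14,i+\frac34]$, for $-n\le i\le-1$. Then $|u|+|u'|\lesssim\epsilon^{1-\sigma'}$ on $[0,1]$.*

*Proof.* **Regular samples.** Let $\Omega=\pi(1+\delta)\sigma$ and $D=\lceil1/(\delta\sigma)\rceil$. Selberg's majorant [15, Ch. 1] is a trigonometric polynomial $\chi\ge0$ of degree at most $D$, with $\chi\ge1$ on $[-\Omega,\Omega]$ and mean $\bar\chi=\Omega/\pi+1/(D+1)\le\sigma'$.

Let $Y$ be the polynomial with $Y(0)=0$ and $\operatorname{Re}Y(e^{i\omega})=\bar\chi-\chi(\omega)$. Put $h(\zeta)=\epsilon^{-Y(\zeta)}=\sum_{j\ge0}h_j\zeta^j$. Then $h_0=1$, and $|h|$ is at most $\epsilon^{-\sigma'}$ on the unit circle and at most $\epsilon^{1-\sigma'}$ on the arc $|\omega|\le\Omega$.

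On $|\zeta|=e^{1/D}$ we have $|Y|\le6D$. Hence $|h_j|\le\epsilon^{-6D}e^{-j/D}$, and $\sum_{j>n}|h_j|\le\epsilon$ for large $N$.

Let $G\in L^2$ have spectrum in $[-\Omega,\Omega]$. Then $\|G\|_\infty\le\|G\|_2$, and $|\sum_jh_jG(s-j)|\le\epsilon^{1-\sigma'}\|G\|_2$ by Fourier inversion. Therefore
$$|G(s)|\le\epsilon^{-\sigma'}\Big(2\epsilon\|G\|_2+n\max_{1\le j\le n}|G(s-j)|\Big).\tag{8}$$

**Irregular samples.** Fix $s\in[0,1]$. By continuity, we may suppose that no $t_i$ belongs to $s+\mathbb Z$. Define
$$u_1(z)=u(z)\frac{\sin\pi\delta\sigma(z-s)}{\pi\delta\sigma(z-s)},\qquad\Pi(z)=\prod_{i=-n}^{-1}\frac{z-s-i}{z-t_i},\qquad G(z)=u_1(z)\Pi(z)-\sum_i\frac{\rho_i}{z-t_i},$$
where $\rho_i$ is the residue of $u_1\Pi$ at $t_i$. The function $G$ is entire, of exponential type at most $\Omega$.

The factor of $\Pi$ with index $l$ has modulus at most $1+1/|z-t_l|$, and $|t_i-t_l|\ge|i-l|/2$. The product of these bounds is at most $n^C$ on the line $\operatorname{Im}z=1$. The same holds at $z=t_i$ when the index $i$ is omitted. It follows that $|\rho_i|\lesssim\epsilon$, and that $G$ has $L^2$ norm $\lesssim1$ on that line. By the Paley–Wiener theorem, $\|G\|_2\lesssim1$.

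We also have $|\rho_i/(s+l-t_i)|\lesssim\epsilon$ for $-n\le l\le0$. Indeed, for $l<0$ the denominator cancels a factor of $\rho_i$, and for $l=0$ it is at least $1/4$. Since $\Pi(s+l)=0$ for $-n\le l<0$, we get $|G(s+l)|\lesssim\epsilon$ for these $l$. Now (8) gives $|u(s)\Pi(s)|\lesssim\epsilon^{1-\sigma'}$, and $|\Pi(s)|\ge1/(n+1)$. This proves the bound on $u$.

By Bernstein's inequality, the Taylor polynomial of degree $n$ approximates $u$ within $\epsilon$ in $C^1[0,1]$. Markov's inequality for this polynomial gives the bound on $u'$. ∎

We can now describe the machine. Suppose that $f$ is known within $\epsilon$ at one point of the middle half of each of the last $n$ slots. Choose $\hat f\in\mathcal B_\Sigma$ that fits these values within $\epsilon$. By Lemma 6.2, both $f-\hat f$ and its derivative are bounded on the next slot by $w=\Lambda\epsilon^{1-\sigma'}$, where $\Lambda$ is a fixed power of $\log N$.

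Over the ticks in the middle half of that slot, the threshold is $\hat f$ plus a linear ramp from $-2w$ to $2w$. At the other ticks, and after a spike, it is $-\infty$. The machine then fires exactly once in the slot, and not at the first tick of the ramp. Comparing the firing tick with the preceding one shows that the threshold equals $f$ at the firing tick within $CwR/N$. This is at most $\epsilon/2$ as long as
$$\epsilon\ge\epsilon_*:=(2C\Lambda R/N)^{1/\sigma'} .$$
We start from the trivial value $\epsilon=1$, and replace $\epsilon$ by $\max(\epsilon/2,\epsilon_*)$ every $n$ slots. After a start-up time $\lesssim1$, each slot yields one sample with error at most $\epsilon_*$.

To decode, we use a theorem of Duffin and Schaeffer [7]. If $u$ has exponential type at most $\pi\sigma_1$ with $\sigma_1<1$, and $t_i\in[i+\frac14,i+\frac34]$ for all $i\in\mathbb Z$, then $\sup_{\mathbb R}|u|\le C(\sigma_1)\sup_i|u(t_i)|$.

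At time $t$, the decoder takes any element of $\mathcal B_\Sigma$ that fits, within $\epsilon_*$, the samples at distance at most $n$ from $t$. Multiply its difference with $f$ by $\psi(\cdot-t)$, where $\psi$ has a small fixed type, $\psi(0)=1$ and $|\psi(x)|\le Ce^{-\sqrt{|x|}}$. The theorem bounds the error at $t$ by
$$C\big(\epsilon_*+e^{-\sqrt n}\big)\le\exp\Big(-(1-o(1))\frac{R\log N}{(1+2\delta)W}\Big).\tag{9}$$

### 6.3. Optimal accuracy for band-limited signals

**Theorem 3.** *If $N\to\infty$ and $R/\log N\to\infty$, then*
$$E(\mathcal B_\Sigma;N,R)=\exp\Big(-(1+o(1))\,\frac{\mathcal C(N,R)}{W}\Big).$$
*If $\Sigma=[-\pi W,\pi W]$, this holds as $N\to\infty$, uniformly over all integers $R$ with $W<R\le N$.*

*Proof.* Take $P$ as the unit of time, and use Lemma 6.1. A machine produces at most $e^{P\mathcal C}$ words per period. Lemma 3.2(a), applied to $\lambda^-$, bounds the error below by $c\exp(-\mathcal C/((1-\delta)W))$, for every $R$.

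If $R/\log N\to\infty$, apply Lemma 5.2 to $\lambda^+$, with clock rate $PN$ and $p=\min(R/N,1/2)$. The machine fires at most $R$ times in any $N$ consecutive ticks. As in Theorem 2, its error is at most
$$\exp\Big(-\frac{1-7\delta-o(1)}{1+\delta}\cdot\frac{NH(p)}{W}\Big).$$
This covers in particular all $R>\log^2N$. For an interval $\Sigma$ and $W<R\le\log^2N$, we use (9). In both cases, we conclude with (1) and let $\delta\to0$. ∎

For a fixed firing rate $R>W$, the optimal error is $N^{-R/W+o(1)}$. Firing at twice the Nyquist rate thus makes the error essentially quadratic in the clock period. For $R=N$ and $W=1$, the optimal error is $2^{-(1+o(1))N}$, the same as for pulse code modulation with $N$ bits per sample. This exponent does not depend on the amplitude of the signals, in contrast with the bound of [12] for linear decoders.

## 7. Robustness to noise

Exponential accuracy requires thresholds of comparable precision. When the comparator is less precise, its errors do not accumulate over time.

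**Theorem 4.** *In the setting of Theorem 2, fix $\delta>0$. For large $N$ and every $0\le\eta\le1/2$, there is a machine with rates $N,R$ whose error, under comparator noise $\eta$, is at most*
$$\exp(C\log^2N)\big(e^{-(1-\delta)\mathcal C/g}+\eta\big).$$

*Proof.* We may suppose that $\delta<1/2$. Apply Lemma 5.2 with $\delta/7$ in place of $\delta$, with $p=\min(R/N,1/2)$, and with $\epsilon=\max(e^{-(1-\delta)NH(p)/g},2\eta)$. Then use (1). ∎

This covers errors in the thresholds and bounded noise on the signal. It also covers clock jitter, with $\eta$ the variation of the signal over the jitter.

It also gives the result for the continuous-time crossing TEMs of [8]. The class $\mathcal B(\lambda)$ is bounded and uniformly equicontinuous. Choose $\zeta<1/(4N)$ such that its elements vary by at most $\eta$ over a time $\zeta$. Let the test function stay below all signals, except for a continuous pulse on each interval $[n/N-\zeta,n/N+\zeta]$, which peaks at the value $\theta_n$ at time $n/N$. Infinite thresholds are replaced by large finite ones, and the rest of a pulse is dropped after a crossing.

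If there is no crossing during the pulse, then $f(n/N)>\theta_n$. If there is one, then $f(n/N)\le\theta_n+\eta$. The device is thus a clocked TEM with noise $\eta$, and $\eta$ can be made as small as we wish. The recorded firing time only has to identify $n$. Recording errors smaller than $1/(4N)$, which are timing errors of the kind studied in [8], have no effect at all.

## 8. Future Work

The threshold of Lemma 4.2 is a quantile of a mixture of uniform distributions on convex bodies. It would be useful to reach the same exponent with a simple recursive filter, as the ramp machine nearly does at low rates, and to reduce the factor $\exp(C\log^2N)$.

For general generators, we have assumed that $R/\log N\to\infty$. For a fixed firing rate, we do not know whether the exponent depends on the generator beyond its number of components. For band-limited signals, we have not treated the rates $R\le W$.

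Finally, Theorem 1 relies on the convexity of the set of consistent signals. Extending it to signals with a finite rate of innovation, or to comparators that occasionally return a completely wrong answer, will require another potential.
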